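\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{maintheorem}[subsection]{Main Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\om{\omega}
\def\Ga{\Gamma}
\def\Si{\Sigma}
\def\M{\mathcal{M}}
\def\K{\mathcal{K}}
\def\Zset{\mathbb{Z}}
\def\edge{\rightsquigarrow}
\def\wti{\widetilde}
\def\ov{\overline}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{A short proof of the Lego--Teichm\"uller theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ways of assembling an oriented surface $\Si$ from spheres with
holes are the vertices of a $2$-complex $\M(\Si)$, whose edges and
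faces are the Moore--Seiberg moves and relations. Bakalov and Kirillov
deduced from the Hatcher--Thurston theorem that $\M(\Si)$ is connected
and simply-connected. We give a short direct proof, by induction on
the genus. The induction step rests on one surgery argument for arcs.
Neither Cerf theory nor any earlier connectivity theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Si$ be a compact oriented surface. One can cut $\Si$ into
spheres with holes, and identify each of them with a standard model,
in infinitely many ways. Grothendieck's ``Lego--Teichm\"uller game''
\cite{G} asks for a list of local moves connecting any two such
decompositions, and for a complete list of relations among the moves.
An answer is what one needs in order to build a modular functor from
its values on the simplest surfaces.

Moore and Seiberg \cite{MS} proposed such lists. Bakalov and Kirillov
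\cite{BK} organized them into a $2$-complex $\M(\Si)$ and proved that
it is connected and simply-connected. Their proof passes through two
auxiliary complexes of cut systems and ends with an appeal to the
theorem of Hatcher and Thurston \cite{HT}, in the form given by Harer
\cite{Har}, which was obtained by Cerf theory. Funar and Gelca
\cite{FG} proved a version of the result by using Cerf theory
directly. Basualdo Bonatto and Robertson \cite{BR} recently derived
another version from the simple connectivity of the pants complex, for
which see \cite{HLS, BP}. One can remove Cerf theory from the argument
of \cite{BK} by substituting Wajnryb's elementary proof \cite{W} of
the Hatcher--Thurston theorem, but that proof is itself a long triple
induction.

In this paper we prove the theorem of Bakalov and Kirillov, for all
surfaces and with their moves and relations, without any of these
results. The idea is to follow one curve instead of a whole cut
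system. By induction on the genus, all decompositions containing a
given nonseparating curve are canonically connected to each other. It
remains to pass from curve to curve. For this we use a complex
$\K(\Si)$ in which two nonseparating curves are joined if they are
disjoint or cross once. Its triangles come in four kinds, and each
kind commutes for an evident reason. Because crossings are allowed,
loops in $\K(\Si)$ can be converted into chains of disjoint arcs
attached to a disk, and these are contracted by surgery. Closed
surfaces and surfaces of small positive genus need no separate
treatment. From the literature we take only the textbook facts listed
in Subsection~\ref{sfacts}.

Several ingredients are borrowed. The surgery in Lemma~\ref{lsurg} is
Hatcher's \cite{Hat}, see also \cite{HV}; a version for actual arcs
rather than isotopy classes appears in \cite{DHNS}. Induction by
cutting along a curve is standard in the subject, see \cite{W, Be} and
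the genus filtration of \cite{St}. The braiding identities of
Section~\ref{sg0} go back to \cite{MS, BK}. The auxiliary curve in
Lemma~\ref{lthree} and the use of $S^2$ in Lemma~\ref{lcross} are
adapted from \cite[Section~7]{BK}. All of these steps are proved here
in full. What appears to be new is that the complex $\K(\Si)$, reduced
to arcs as in Section~\ref{sK}, can replace the Hatcher--Thurston
theorem altogether.

\section{Extended surfaces and markings}

\begin{definition}
An \emph{extended surface}, or \emph{e-surface}, is a compact oriented
surface $\Si$ with a marked point on each boundary circle. The
boundary circles are called \emph{holes}. Homeomorphisms and isotopies
preserve the orientation and the set of marked points, and $\Ga(\Si)$
is the group of isotopy classes of homeomorphisms of $\Si$.
\end{definition}

A \emph{curve} is a smooth simple closed curve in $\Int\Si$; corners
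arising in constructions are rounded off. Two curves \emph{cross} if
they have exactly one common point and are transverse there. They are
\emph{parallel} if they are disjoint and cobound an annulus. If $C$ is
a finite union of disjoint curves, each with a chosen point, then
$\Si_C$ is the e-surface obtained by cutting along $C$.

\begin{definition}
A \emph{star} on a sphere with $n\ge1$ holes is an embedded tree made
of an interior vertex and $n$ legs ending at the marked points, with
one leg declared to be the first. The cyclic order of the legs then
orders the holes, and we record this order as a word
$\al_1\dots\al_n$. For $n=0$ the star is empty.

A \emph{marking} of an e-surface $\Si$ consists of a finite union $C$
of disjoint pointed curves, called \emph{cuts}, such that the
components of $\Si_C$ (the \emph{pieces}) have genus $0$, together
with a star on each piece. Cuts may be parallel or bound disks.
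Markings are considered up to isotopy.
\end{definition}

Cutting along a nonempty star leaves a disk. Hence, once a standard
sphere $S_{0,n}$ with a standard star is fixed, the isotopy classes of
stars on a piece correspond to the isotopy classes of its
homeomorphisms onto $S_{0,n}$. Any finite union of disjoint curves
is contained in the cuts of some marking.

\subsection{Standard facts}\label{sfacts}
Besides the classification of surfaces and isotopy extension, we use
the following; see \cite{Bir} and \cite[Chapters 1--3, 9]{FM}.
\begin{description}
\item[(T1)] The subgroup of $\Ga(S_{0,r+1})$ preserving one given hole
is the framed braid group on the other $r$ holes. It is generated by
the half twists $b_1,\dots,b_{r-1}$, which exchange consecutive holes
without rotating them, and the Dehn twists $t_1,\dots,t_r$ about these
holes. With $\sigma_i$ the transposition $(i\;\,i+1)$, the defining
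relations are
\begin{gather*}
b_ib_j=b_jb_i\quad(|i-j|>1),\qquad b_ib_{i+1}b_i=b_{i+1}b_ib_{i+1},\\
t_it_j=t_jt_i,\qquad b_it_j=t_{\sigma_i(j)}b_i.
\end{gather*}
\item[(T2)] For a one-holed torus $N$, the action on $H_1(N;\Zset)$
maps $\Ga(N)$ onto $\mathrm{SL}_2(\Zset)$, with kernel generated by
the Dehn twist about the hole. A nonseparating curve in $N$ is
determined up to isotopy by its homology class, taken up to sign.
\item[(T3)] Let $c$ be a nonseparating curve in a connected $\Si$, and
let $t_\pm$ be the Dehn twists about the two new holes of $\Si_c$. An
element of $\Ga(\Si_c)$ that preserves every hole and becomes trivial
in $\Ga(\Si)$ is a power of $t_+t_-^{-1}$.
\item[(T4)] A pair of crossing curves is determined up to ambient
isotopy by the isotopy classes of its two members.
\item[(T5)] A curve in a connected $\Si$ is nonseparating if and only
if its class in $H_1(\ov\Si;\Zset/2)$ is nonzero. Here $\ov\Si$ is
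$\Si$ with the holes filled by disks.
\end{description}

\section{The complex $\M(\Si)$}

We recall the definition from \cite[Section~4]{BK}, where pictures can
be found. The vertices of $\M(\Si)$ are the markings of $\Si$. Edges
and $2$-cells, like vertices, are taken up to isotopy. Paths are
composed from right to left, and equality of paths means homotopy with
fixed ends.

\subsection{Moves}
There are four simple moves.
\begin{description}
\item[Z-move] On a sphere with $n\ge1$ holes and no cuts, keep the
tree and change the first leg:
$\al_1\dots\al_n\edge\al_n\al_1\dots\al_{n-1}$.

\item[F-move] On a sphere with holes and one cut $c$, whose two stars
have the words $Ic$ and $cJ$, erase $c$ and contract the two legs
meeting it. This move $F_c$ produces a star with the word $IJ$.

\item[B-move] On a sphere with three holes and no cuts, the move
$B_{\al,\be}$ changes the star by the half twist exchanging the
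consecutive holes $\al,\be$. The direction of the half twist is fixed
once and for all.

\item[S-move] Let $S_{1,1}$ be a square with a central hole and with
opposite sides identified. Let $s\in\Ga(S_{1,1})$ be the quarter turn,
undone in a collar of the hole, so that $s^4$ is a single Dehn twist
about the hole. Fix the standard marking $M^0$, whose only cut is a
side of the square. Each homeomorphism $\psi\colon N\to S_{1,1}$ gives
a move $S\colon\psi^{-1}(M^0)\edge(s\psi)^{-1}(M^0)$ on $N$. It
replaces the cut by a curve crossing it.
\end{description}

\subsection{Propagation}
The edges of $\M(\Si)$ are obtained from simple moves by taking
disjoint unions with marked surfaces and gluing holes. Thus an edge is
a simple move performed on a part of $\Si$ bounded by cuts and holes,
called its \emph{support}, while the rest of the marking stays fixed.
The relations below are propagated in the same way, and are
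transported by all homeomorphisms. In particular, gluing is a map of
complexes $\M(\Si_C)\to\M(\Si)$. We say that a path \emph{keeps} the
cut $c$ if it comes from a path in $\M(\Si_c)$.

\subsection{Genus $0$ relations}
The first three relations are as follows.
\begin{description}
\item[Rotation] $Z^n=\id$ on a sphere with $n$ holes.
\item[Commutativity] Moves whose supports have disjoint interiors
commute.
\item[Symmetry] The two F-moves that erase $c$, with one or the other
side of $c$ written first, agree once Z-moves are inserted to match
the first legs.
\end{description}
By Rotation and Commutativity, there is only one way to change the
first legs in a given marking by Z-moves. We therefore usually omit
Z-moves from formulas. With this convention, Symmetry makes $F_c$ well
defined for every cut $c$ lying between two different pieces.
\begin{description}
\item[Associativity] $F_cF_{c'}=F_{c'}F_c$ on a sphere with holes and
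two cuts $c,c'$.
\item[Cylinder] Let $E$ be an edge of $\M(\Si)$. Glue a marked
cylinder to a hole, and identify the result with $\Si$ by shrinking
the cylinder into a collar. If $E^+$ is the resulting edge and $c$ is
the new cut, then $F_cE^+=EF_c$.
\end{description}

A \emph{division} of a star is a choice of first leg together with a
splitting of the resulting word into consecutive, possibly empty,
subwords called \emph{blocks}. To \emph{split off} a block is to apply
the inverse F-move that creates a cut enclosing it; an empty block
gives a cut bounding a disk. Given a division $IJK$, split off all
three blocks, apply the B-move exchanging the first two cuts in the
piece between them, and erase the cuts. This path is the
\emph{generalized braiding} $B_{I,J}\colon IJK\edge JIK$. In the next
two relations all braidings are generalized ones.
\begin{description}
\item[Braiding] For a star $\al\be\ga\de$ on a sphere with four holes,
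\[
B_{\al,\be\ga}=B_{\al,\ga}B_{\al,\be},\qquad
B_{\al\be,\ga}=B_{\al,\ga}B_{\be,\ga}.
\]
\item[Dehn twist] For a star $\al\be$ on a cylinder,
$B_{\al,\be}=B_{\be,\al}$.
\end{description}

\subsection{Higher genus relations}\label{shirel}
On a torus with one hole $\al$ and one cut $c$, we impose
\begin{align}
S^2&=Z^{-1}B_{\al,c},\label{S1}\\
TSTST&=S.\label{S2}
\end{align}
The second relation is also written $(ST)^3=S^2$. Next, let $c_1,c_2$
be disjoint curves, both crossed by $c_3$. A regular neighborhood of
their union is a torus with two holes $\al,\be$, and on it we impose
\begin{equation}\label{S3}
B_{\al,\be}F_{c_1}F_{c_2}^{-1}=S^{-1}\wti T^{-1}TS.
\end{equation}
Here $T$ and $\wti T$ are certain words in Z-, F- and B-moves which
realize Dehn twists and keep the current cut. In \eqref{S3}, each $S$
stands for an S-move preceded by the creation, and followed by the
removal, of the separating cut bounding its support. The exact words
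are given in \cite{BK}. We only need to know that the relations are
closed loops of the following shapes.
\begin{enumerate}
\item The right side of \eqref{S1} keeps the cut.
\item The left side of \eqref{S2} changes the cut twice,
$c_1\to c_2\to c_3$, and the right side changes it once, $c_1\to c_3$.
Each change is an S-move, and the other steps keep the current cut.
\item Both sides of \eqref{S3} start at a marking with the single cut
$c_1$. The left side adds $c_2$, erases $c_1$, and then keeps $c_2$.
The right side changes $c_1\to c_3$ by an S-move and $c_3\to c_2$ by
an inverse S-move. Its other steps keep the current curve $c_i$.
\end{enumerate}
In particular, sign conventions for Dehn twists will play no role.

\begin{maintheorem}[Bakalov--Kirillov]\label{tmain}
For every e-surface $\Si$, the complex $\M(\Si)$ is connected and
simply-connected.
\end{maintheorem}

By Commutativity, a path in $\M(\Si_1\sqcup\Si_2)$ equals a path on
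$\Si_1$ followed by a path on $\Si_2$. So the theorem holds for a
surface once it holds for each component. From now on $\Si$ is
connected.

\section{Proof of the main theorem for genus $0$}\label{sg0}

Let $\Si$ be a sphere with $n$ holes. We will erase all cuts and
recognize what remains as the Cayley complex of a framed braid group.

\subsection{Erasing the cuts}
If $n\ge1$, fix a hole $\om$. Call a marking \emph{reduced} if it has
no cuts and, for $n\ge1$, its word begins with $\om$. For any marking
$M$, let $\kappa(M)$ be the path that erases the cuts one at a time
and then rotates $\om$ to the first place. The order of erasure does
not matter: two cuts adjacent to a common piece can be interchanged by
Associativity, and any other two by Commutativity. For a path
$E\colon M\edge M'$, put
\[
\ov E=\kappa(M')\,E\,\kappa(M)^{-1}.
\]
This is a path between reduced markings, and $E\mapsto\ov E$ respects
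products.

\begin{lemma}\label{lbar}
If $E$ is a Z- or F-move, then $\ov E=\id$. Let $E$ be a B-move, and
let the boundary circles of its support enclose the blocks $I,J,K$, of
which the first two are exchanged. Then $\ov E=\ov{B_{I,J}}$.
\end{lemma}

\begin{proof}
A Z-move is absorbed into the Z-moves implicit in $\kappa$, and an
F-move can be taken as the first step of $\kappa$. Now let $E$ be a
B-move. By the Cylinder relation, we may assume that all three
boundary circles of its support are cuts. By Commutativity, we may
erase all other cuts. Neither operation changes $\ov E$, and what is
left is the B-move in the definition of $B_{I,J}$.
\end{proof}

We now drop the bars. By the lemma, every path between reduced
markings is a product of generalized braidings and their inverses.

\subsection{Two rules}
Split off all blocks of a division, and glue a relation that holds on
the central piece to the other pieces. Lemma~\ref{lbar} shows that the
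result is the same relation with blocks in place of holes. Thus, for
any division $IJKL$,
\begin{equation}\label{ehex}
B_{I,JK}=B_{I,K}B_{I,J},\qquad B_{IJ,K}=B_{I,K}B_{J,K}.
\end{equation}
A braiding with an empty block does not change the star. By
\eqref{ehex} it equals its own square, so
$B_{I,\emptyset}=B_{\emptyset,I}=\id$. In the same way, the Dehn twist
relation gives, for any division $\al R$ with $\al$ a single hole,
\begin{equation}\label{etw}
B_{\al,R}=B_{R,\al}.
\end{equation}
We denote this path by $T_\al^{-1}$. It changes the star by one Dehn
twist about $\al$.

The second rule comes from splitting off a single block $I$ and
applying Commutativity to the two sides of the cut. By
Lemma~\ref{lbar}, it reads:
\begin{itemize}
\item[$(*)$] The paths $B_{\al,\be}$ and $T_\al$ with $\al,\be\in I$
commute with all braidings that treat $I$ as one hole.
\end{itemize}

\subsection{Generators}
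Call the paths $B_{\al,\be}$ and $T_\al$ \emph{basic} if $\al,\be$ are
single holes other than $\om$. We claim that they generate all paths
between reduced markings. By \eqref{ehex}, any $B_{I,J}$ is a
(possibly empty) product of braidings of one hole of $I$ with one hole
of $J$. So only $B_{\al,\om}$ and $B_{\om,\al}$ need attention. For
the divisions $\al\om K$ and $K\om\al$, equations \eqref{ehex} and
\eqref{etw} give, respectively,
\[
T_\al^{-1}=B_{\al,K}B_{\al,\om},\qquad
T_\al^{-1}=B_{K,\al}B_{\om,\al}.
\]
Since $K$ does not contain $\om$, the paths $B_{\al,K}$ and
$B_{K,\al}$ are products of basic ones. The claim follows.

\subsection{Finishing the proof}
For $n\le1$ there is one reduced marking and there are no basic paths,
so we are done. Let $n=r+1\ge2$. Reduced markings correspond to the
classes of homeomorphisms $\psi\colon\Si\to S_{0,n}$ taking $\om$ to
the first hole. The group in (T1) acts simply transitively on them.
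With the directions of $b_i$ and $t_i$ suitably chosen, the basic
paths at a star $\om\al_1\dots\al_r$ are
\[
B_{\al_i,\al_{i+1}}\colon\psi\edge b_i\psi,\qquad
T_{\al_i}\colon\psi\edge t_i\psi .
\]
So they form the Cayley graph of this group, and $\M(\Si)$ is
connected.

It remains to check that the relations in (T1) hold for these paths.
Rule $(*)$ with $I=\al$ says that $T_\al$ commutes with every $T_\be$
and every $B_{\be,\ga}$. This gives the two relations involving the
$t_i$. Rule $(*)$ with $I=\al\be$ says that $B_{\al,\be}$ commutes
with braidings of two other holes, and also that
$B_{\al,\be}B_{\al\be,\ga}=B_{\be\al,\ga}B_{\al,\be}$. By
\eqref{ehex}, the last equation is
\[
B_{\al,\be}B_{\al,\ga}B_{\be,\ga}=B_{\be,\ga}B_{\al,\ga}B_{\al,\be},
\]
which is the braid relation. This proves Theorem~\ref{tmain} in genus
$0$.

\section{The complex $\K(\Si)$}\label{sK}

In this section $\Si$ has positive genus. Markings play no part here,
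and curves are actual curves, not isotopy classes.

\begin{definition}
The simplicial $2$-complex $\K(\Si)$ has as vertices the nonseparating
curves in $\Si$. Two curves span an edge if they are disjoint or
cross. Three pairwise joined curves span a triangle if some two of
them are disjoint, or if all three lie in a one-holed torus
$N\subset\Int\Si$.
\end{definition}

\begin{theorem}\label{tK}
The complex $\K(\Si)$ is connected and simply-connected.
\end{theorem}

\subsection{Based curves}
Let $D\subset\Int\Si$ be a closed disk, identified with a round disk
in the plane. A nonseparating curve is \emph{based} if it is
transverse to $\partial D$ and meets $D$ in a single straight chord.
Its part outside $\Int D$ is called its \emph{arc}. Two based curves
are \emph{neighbors} if their arcs are disjoint. Two chords with
distinct ends meet at most once, so neighbors span an edge of
$\K(\Si)$.

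\begin{lemma}\label{lthree}
The loop formed by three pairwise neighbors $a,b,c$ is contractible in
$\K(\Si)$.
\end{lemma}

\begin{proof}
If two of the curves are disjoint, the three span a triangle.
Otherwise, number the ends of the chords $1,\dots,6$ around
$\partial D$ so that $a,b,c$ have the ends $\{1,4\}$, $\{2,5\}$,
$\{3,6\}$. Draw an arc outside $D$ as follows. It starts between $6$
and $1$, runs beside the arc of $a$ from $1$ to $4$, then beside
$\partial D$ from $4$ to $5$, then beside the arc of $b$ from $5$ to
$2$, and ends between $2$ and $3$. The sides match because $\Si$ is
oriented. Close this arc by a chord to get a curve $c'$.

The new chord separates $\{1,2\}$ from $\{3,4,5,6\}$. So $c'$ crosses
$a$ and $b$, hence is nonseparating, and it is disjoint from $c$.
Therefore $\{a,c,c'\}$ and $\{b,c,c'\}$ are triangles. So is
$\{a,b,c'\}$, because these curves lie in a regular neighborhood of
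$D\cup a\cup b$, which is a one-holed torus. The three triangles fill
the loop.
\end{proof}

\begin{lemma}\label{lsurg}
\begin{enumerate}
\item Let $U\subset\Int\Si$ be an open set containing $D$. Any two
based curves in $U$ are joined by a chain of neighbors in $U$.
\item Every closed chain of neighbors is contractible in $\K(\Si)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be a nonempty finite set of based curves in $U$. By perturbing
one of them, we obtain a based curve $b\subset U$ whose arc $\be$ is
transverse to the arcs of all members of $X$ and shares no end with
them. Let $\nu$ be the sum, over the members of $X$, of the number of
points in which their arcs meet $\be$.

Suppose $\nu>0$. Follow $\be$ from one end to the first point $x$ that
lies on the arc $\al$ of some $a\in X$, and let $\de$ be the segment
traversed. The point $x$ divides $\al$ into two parts $\al_1,\al_2$.
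Push $\de\cup\al_i$ slightly off $\de\cup\al$, into the corner between
$\de$ and $\al_i$, and close it by a chord. This gives two curves
$a_1,a_2\subset U$ with
\[
[a_1]+[a_2]=[a]\ne0\quad\text{in }H_1(\ov\Si;\Zset/2).
\]
By (T5), one of them, say $a'$, is nonseparating and thus based. It is
a neighbor of $a$. It is also a neighbor of every neighbor of $a$ in
$X$, since the arcs of those curves miss $\de\cup\al$. Finally, its
arc meets $\be$ fewer times than $\al$ does, since the intersection at
$x$ has disappeared. So replacing $a$ by $a'$ lowers $\nu$. After
finitely many such replacements, all members of $X$ are neighbors of
$b$.

Taking for $X$ two given curves proves (1). For (2), take for $X$ the
vertices of the chain, and $U=\Int\Si$. By Lemma~\ref{lthree}, each
replacement is a homotopy of the chain, and the final chain can be
coned off to $b$.
\end{proof}

\subsection{Proof of Theorem~\ref{tK}}
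We use the fact that a small disk in a connected open set $V\supset D$
can be carried onto $D$ by an isotopy compactly supported in $V$. So a
short segment of a curve in $V$, or two short crossing segments, can
be turned into chords of $D$.

Given two vertices, choose $D$ disjoint from both. Each of them has a
connected complement, in which a parallel copy can be moved so as to
become based. By Lemma~\ref{lsurg}(1), $\K(\Si)$ is connected.

Given a loop in $\K(\Si)$, choose $D$ disjoint from all its vertices.
We claim that each of its edges $(c,c')$ is homotopic to a path
$(c,a,a',c')$, where $a,a'$ are based, are equal or neighbors, and
satisfy $a\cap c=a'\cap c'=\emptyset$. Let $V$ be the component of
$\Int\Si\setminus(c\cup c')$ containing $D$.

If $c$ and $c'$ are disjoint, then $V$ contains a parallel copy of one
of them. Move it inside $V$ to a based curve $a=a'$. Then $\{c,a,c'\}$
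is a triangle.

If $c$ and $c'$ cross, then a regular neighborhood of their union has
connected boundary, so $V$ is the whole complement. Take nearby
parallel copies $a$ of $c$ and $a'$ of $c'$. Then $a$ crosses $c'$,
$a'$ crosses $c$, and $a$ crosses $a'$ at a point of $V$. Move this
point into $D$ by an isotopy supported in $V$, so that $a,a'$ become
based neighbors. Then $\{c,a,c'\}$ and $\{a,a',c'\}$ are triangles.
This proves the claim.

The modified loop visits each old vertex $c$ between two based curves
disjoint from $c$. By Lemma~\ref{lsurg}(1), these are joined by a
chain of neighbors in $\Int\Si\setminus c$, and every link of that
chain spans a triangle with $c$. So we may bypass $c$. Doing this at
every old vertex leaves a closed chain of neighbors, which is
contractible by Lemma~\ref{lsurg}(2). \qed

\section{Proof of the main theorem for higher genus}

Let $\Si$ have genus $g\ge1$, and assume Theorem~\ref{tmain} for all
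surfaces whose components have genus less than $g$. This includes
every surface obtained by cutting $\Si$ along a system of curves that
contains a nonseparating one. We will assign a marking to each vertex
of $\K(\Si)$ and a path to each edge, check that triangles go to
contractible loops, and show that every loop in $\M(\Si)$ arises from
a loop in $\K(\Si)$.

\begin{lemma}\label{lp}
To each nonseparating curve $c$ one can assign a marking $M_c$, and to
each marking $M$ with cut $c$ a path $p_c(M)\colon M\edge M_c$, so
that:
\begin{enumerate}
\item $M_c$ depends only on the isotopy class of $c$, and the homotopy
class of $p_c(M)$ only on the isotopy class of the pair $(M,c)$;
\item $p_c(M')E=p_c(M)$ for every path $E\colon M\edge M'$ that keeps
$c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a pointed representative $c$ of the isotopy class and a base
vertex of $\M(\Si_c)$. Let $M_c$ be the image of this vertex under
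gluing. Given a marking with a chosen cut in this class, move that cut
to the pointed curve $c$ by an isotopy. Cutting then gives a marking
$\wti M$ of $\Si_c$. By induction there is a unique homotopy class of
paths from $\wti M$ to the base vertex. Let $p_c(M)$ be its image.
Both properties will follow once we show that the choice of isotopy
does not matter.

Two choices differ by a homeomorphism that is isotopic to the identity
and preserves $c$. Since $[c]\ne-[c]$ in $H_1(\Si;\Zset)$, it
preserves each side of $c$. By (T3), it changes $\wti M$ by a power of
$\tau=t_+t_-^{-1}$. So we must show that a path from $\wti M$ to
$\tau\wti M$ glues to a contractible loop.

Take a marking $L$ of $\Si_c$ in which collars of the two new holes
are pieces. We may assume that $\tau$ is supported in these collars.
By the genus $0$ case, some path $P\colon L\edge\tau L$ is supported
there too. The collars glue to an annulus $A$, and $P$ glues to a loop
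in $\M(A)$. This loop is contractible, again by the genus $0$ case.
Now choose any path $Q\colon L\edge\wti M$. Then $\tau(Q)PQ^{-1}$
leads from $\wti M$ to $\tau\wti M$. As $\tau$ becomes isotopic to the
identity on $\Si$, the paths $Q$ and $\tau(Q)$ have the same image in
$\M(\Si)$. So the glued loop is conjugate to the image of $P$, and is
contractible.
\end{proof}

\subsection{Disjoint curves}
For disjoint nonseparating curves $c,c'$, choose a marking $M$ having
both as cuts, and put
\begin{equation}\label{edisj}
\theta(c,c')=p_{c'}(M)\,p_c(M)^{-1}\colon M_c\edge M_{c'}.
\end{equation}
After an isotopy sliding the chosen points along $c$ and $c'$, any two
such markings come from $\M(\Si_{c\cup c'})$. They are therefore
joined by a path keeping both curves. So $\theta(c,c')$ does not
depend on $M$, and it depends only on the isotopy class of the pair
$(c,c')$. Clearly $\theta(c',c)=\theta(c,c')^{-1}$. For three disjoint
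curves, using one marking for all three pairs, we get
\begin{equation}\label{etri}
\theta(b,c)\,\theta(a,b)=\theta(a,c).
\end{equation}

If $a$ and $c$ are parallel, take for $b$ the core of an annulus
between them. The three pairs in \eqref{etri} are then isotopic, so
$\theta(a,c)^2=\theta(a,c)$. Thus
\begin{equation}\label{epar}
\theta(a,c)=\id\quad\text{for parallel $a$ and $c$.}
\end{equation}

\subsection{Crossing curves}
For crossing curves $c,c'$, let $N\subset\Int\Si$ be a regular
neighborhood of $c\cup c'$. Choose an S-move $S\colon M\edge M'$ with
support $N$ that replaces $c$ by $c'$, up to isotopy in $N$. Put
\begin{equation}\label{ecross}
\theta(c,c')=p_{c'}(M')\,S\,p_c(M)^{-1}\colon M_c\edge M_{c'}.
\end{equation}

\begin{lemma}\label{lcross}
The path \eqref{ecross} depends only on the isotopy classes of $c$ and
$c'$, and $\theta(c',c)=\theta(c,c')^{-1}$. Equation \eqref{ecross}
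holds for every S-move in $\M(\Si)$ that replaces $c$ by $c'$.
\end{lemma}

\begin{proof}
By (T4), the isotopy classes of $c$ and $c'$ determine the triple
$(N,c,c')$ up to isotopy. So we may fix this triple. The complement of
$N$ has genus $g-1$, so any two of its markings are joined by a path.
Such a path commutes with $S$, and keeps $c$ before the move and $c'$
after it. Hence the marking outside $N$ does not matter, and we fix it
as well.

The move is now determined by a homeomorphism
$\psi\colon N\to S_{1,1}$ taking $c,c'$, in this order, to two fixed
isotopy classes, those of the sides of the square. Two such
homeomorphisms differ by an element acting as $\pm1$ on homology. By
(T2), this element is a power of $s^2$. Consider the infinite path of
S-moves
\[
\cdots\edge M_{-1}\edge M_0\edge M_1\edge M_2\edge\cdots,\qquad
M_k|_N=(s^k\psi)^{-1}(M^0).
\]
Its edges $M_k\edge M_{k+1}$ with $k$ even are thus all the moves from
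$c$ to $c'$, and those with $k$ odd are all the moves from $c'$ to
$c$. Let $\theta_k$ be the path \eqref{ecross} defined by the $k$-th
edge. By \eqref{S1}, two consecutive edges compose to a path keeping
the cut. So $\theta_{k+1}\theta_k=\id$ for all $k$. It follows that
the even $\theta_k$ coincide and are inverse to the odd ones.

This covers every S-move whose support is bounded by a cut. The only
other possibility is that the support is all of $\Si$. The Cylinder
relation reduces this case to the previous one, since erasing the
collar cut keeps the nonseparating cut.
\end{proof}

\begin{proposition}\label{ptri}
Equation \eqref{etri} holds for every triangle $\{a,b,c\}$ of
$\K(\Si)$.
\end{proposition}

\begin{proof}
Since reversing a pair inverts $\theta$, it is enough to treat one
ordering of each triangle. We distinguish cases by the number of
crossing pairs. The case of no crossing pair is already done.

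\emph{One pair.} Let $a$ cross $b$. Compute $\theta(a,b)$ from a move
$S\colon M\edge M'$ whose support misses $c$, where $M$ has $c$ as a
cut. This move keeps $c$, so
\[
\theta(b,c)\,\theta(a,b)=p_c(M')\,S\,p_a(M)^{-1}
=p_c(M)\,p_a(M)^{-1}=\theta(a,c).
\]

\emph{Two pairs.} Name the curves so that $c_3$ crosses the disjoint
curves $c_1,c_2$. Such a configuration is unique up to homeomorphism
of its regular neighborhood. So this neighborhood carries the relation
\eqref{S3}, which we glue to any marking of the complement. Let both
sides lead from $M$ to $M'$, and multiply them by $p_{c_2}(M')$ on the
left and by $p_{c_1}(M)^{-1}$ on the right. By Lemma~\ref{lp}(2), the
steps that keep the current curve drop out. From the description in
Subsection~\ref{shirel}(3), what remains is
\[
\theta(c_1,c_2)=\theta(c_2,c_3)^{-1}\,\theta(c_1,c_3).
\]

\emph{Three pairs.} The curves lie in a one-holed torus $N$, and their
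pairwise intersection numbers are $\pm1$. Up to order and signs, their
classes in $H_1(N;\Zset)$ are therefore $x$, $y$, $x+y$ with
$x\cdot y=1$. The same is true of the three cuts $c_1,c_2,c_3$ in
\eqref{S2}. By (T2), we can transport \eqref{S2} to $N$ so that its
cuts are our curves, up to isotopy and order. Glue it to a marking of
the complement and multiply as before. The steps $T$ drop out, leaving
$\theta(c_2,c_3)\,\theta(c_1,c_2)=\theta(c_1,c_3)$.
\end{proof}

\subsection{Finishing the proof}
Every marking of $\Si$ has a nonseparating cut, since genus $0$ pieces
glued along a tree give a surface of genus $0$. So every marking is
joined to some $M_c$. Since $\K(\Si)$ is connected, any two of the
$M_c$ are joined by a product of paths $\theta$. Hence $\M(\Si)$ is
connected.

Now take a loop in $\M(\Si)$, and rewrite each of its edges
$E\colon M\edge M'$ as follows. A Z-, F- or B-move keeps all cuts of
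its target, and in particular some nonseparating cut $c$. Then
$E=p_c(M')^{-1}p_c(M)$. For an S-move, Lemma~\ref{lcross} gives
$E=p_{c'}(M')^{-1}\,\theta(c,c')\,p_c(M)$. At each vertex $M$ of the
loop we are left with a factor $p_{c'}(M)\,p_c(M)^{-1}$, where $c,c'$
are cuts of $M$. This factor is trivial if $c=c'$, and is
$\theta(c,c')$ otherwise. So the loop is conjugate to a cyclic product
of paths $\theta$, in which the second curve of each factor is
isotopic to the first curve of the next.

Isotopic curves are joined by a finite chain of curves in which
consecutive members are parallel. Indeed, during an isotopy $c_t$, a
parallel copy of $c_t$ stays parallel to $c_u$ for all $u$ near $t$,
and the time interval is compact. By \eqref{epar}, inserting such
chains does not change the product. It now becomes the product of the
paths $\theta$ along a closed edge path in $\K(\Si)$. By
Theorem~\ref{tK}, this closed path can be contracted across triangles.
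By Proposition~\ref{ptri}, the product is therefore trivial.

Thus $\M(\Si)$ is simply-connected, which completes the induction and
the proof of Theorem~\ref{tmain}. \qed

\end{document}
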